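# Phase Transition and Equilibrium Time Order in Coupled Shapere–Wilczek *fgh* Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Shapere–Wilczek *fgh* system moves in its ground state. We ask whether this motion survives at positive temperature. Independent copies of the quadratic-gravity *fgh* model have no phase transition. We prove that copies with a nearest-neighbour velocity coupling do have one in dimension $d\ge2$, with the exact Liouville Jacobian in the measure. For angular variables and $d\ge3$, the low-temperature canonical state is a Time Crystal: the autocorrelation of a volume average tends to $\frac12m^2\cos\Omega t$ with $m,\Omega>0$. The equations of motion need a continuation rule at the cusps of the Hamiltonian. Our result holds for every rule that keeps the coordinates continuous and preserves energy, total momentum and the Gibbs measure, and we construct such a rule. In a chiral variant the rule is local and $\Omega$ is explicit.

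**Introduction:** Shapere and Wilczek [1] observed that a Lagrangian quartic in the velocity can have a moving ground state, a Classical Time Crystal (CTC). For many bodies, Watanabe and Oshikawa [2] proposed a stricter test. The autocorrelation of a volume-averaged observable must remain a non-constant periodic function of time in the infinite-volume limit. For local quantum Hamiltonians in equilibrium this is impossible [2,3], as is spontaneous rotation [4].

The known ways around these theorems give up positive temperature, short range or the canonical ensemble. Kozin and Kyriienko [5] use a ground state with long-range many-spin interactions. Alekseev, Dai and Niemi [6] minimize the energy at fixed conserved charges. Chernodub and Wilczek [7] treat a semiclassical ring with negative moment of inertia at zero temperature. Maes and Shlosman [8] and Jahnel and Külske [9] make lattice Gibbs states rotate by imposing a drive.

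The statistical mechanics of CTCs was begun by Zhao [10], using the velocity-space description of [11]. He found that the Jacobian can make the partition function negative. Das, Pan and Ghosh [12] applied the method to a minisuperspace model of quadratic gravity, and reported numerical signs of a phase transition.

We show that their transition is absent for independent copies, and that coupling the copies produces a true one (Result 1). We then construct a dynamics (Result 2) and show that the ordered phase of a rotor lattice passes the Watanabe–Oshikawa test (Result 3). To our knowledge this is the first proof of such order in the canonical ensemble of an undriven, finite-range Lagrangian at positive temperature.

**Classical (cosmological) Time Crystal:** The *fgh* Lagrangian and its energy are, with $v=\dot a$,
$$L_1=fv^4+gv^2+h,\qquad H_1=3fv^4+gv^2-h .$$
The model of [12] has
$$f=\frac{\tilde p}{a},\qquad g=\frac{2pk}{a}-a,\qquad h=\frac{pk^2}{a}+ka-\frac{\Lambda}{3}a^3, \tag{1}$$
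where $k$ is the spatial curvature and $p,\tilde p>0$ are couplings. With $\beta=1/T$, its partition function is
$$Z_1=\int_{a_1}^A da\int dv\,(12fv^2+2g)\,e^{-\beta H_1}.$$

For $a_1>0$ the integrand is analytic and decays locally uniformly in complex $(\beta,a)$. Hence $Z_1$ is real analytic in $(\beta,A)$. Reference [12] takes $a_1=0$. If $k\neq0$, the integral then fails to converge absolutely, since $H_1\to-\infty$ like $-1/a$ for small $v$. If $k=0$, the substitutions $v=au$ and $y=\beta a^3$ give
$$Z_1=\frac1{3\beta}\int_0^{\beta A^3}dy\int du\,(12\tilde pu^2-2)\,e^{-y(3\tilde pu^4-u^2+\Lambda/3)}.$$
The inner integral is analytic for $y>0$ and is $O(y^{-3/4})$ near zero, so $Z_1$ is again analytic.

Thus the free energy is analytic wherever it is defined. The jumps found in [12], where separate curves were fitted on two ranges, are not properties of $Z_1$.

**Classical (coupled) Time Crystal:** Place one copy at each of the $N=n^d$ sites of the torus $(\mathbb Z/n)^d$, with $n\ge4$ even:
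$$L=\sum_xL_1(a_x,v_x)+\frac\kappa2\sum_{\langle xy\rangle}(v_x-v_y)^2-U(a). \tag{2}$$
Each $a_x$ ranges over a compact interval or a circle on which $f>0>g$. The functions $f,g,h,U$ are continuous. For (1) we may take any $[a_1,A]$ with $a_1>0$ and $a_1^2>2pk$.

Let $H=\sum_xv_x\,\partial L/\partial v_x-L$ be the energy. The velocity Hessian is
$$W=\operatorname{diag}(12f_xv_x^2+2g_x)-\kappa\Delta ,$$
where $f_x=f(a_x)$, $g_x=g(a_x)$ and $\Delta$ is the lattice Laplacian. The Jacobian from momenta to velocities is $\det W$. We resolve the sign problem of [10,12] by working on the ghost-free region, where $W$ is positive definite. The canonical ensemble is
$$d\mu=Z^{-1}\,\mathbf 1_{W>0}\,\det W\,e^{-\beta H}\,da\,dv . \tag{3}$$

We assume $\kappa\le\min|g|/(2d)$. Then $W_{xx}>0$ implies
$$v_x^2>w_*:=\min\frac{|g|}{12f}. \tag{4}$$
Brackets denote averages in $\mu$, and $\|\cdot\|$ is the $L^2$ norm. A bar denotes a volume average, as in $\bar v=N^{-1}\sum_xv_x$.

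**Minimizing $H$ for a lattice of rotors:** To obtain periodic motion we take the coordinates to be angles:
$$L=\sum_x\ell(v_x)+\frac\kappa2\sum_{\langle xy\rangle}(v_x-v_y)^2+J\sum_{\langle xy\rangle}\cos(\phi_x-\phi_y), \tag{5}$$
with $v=\dot\phi$ and $J>0$. We consider two cases, both with the ensemble (3) and $W=\operatorname{diag}\ell''(v_x)-\kappa\Delta$.

- **Symmetric model (S):** $\ell=\frac1{12}v^4-\frac12v^2$ and $0<\kappa\le1/(4d)$. This is (2) with constant $f,g$, and $w_*=\frac12$.
- **Chiral model (C):** $\ell=\frac1{12}v^4-\frac\gamma6v^3-\frac12v^2$ with $\gamma>0$, and $\kappa=0$.

Write $\varepsilon=v\ell'-\ell$. In (S), $\varepsilon=\frac14(v^2-1)^2-\frac14$, so the ground states are $\phi_x=\phi_0\pm t$. In (C), let $v_-<0<v_+$ be the roots of $\ell''=v^2-\gamma v-1$. Integrating $\varepsilon'=v\ell''$ gives
$$\varepsilon(v_-)-\varepsilon(v_+)=\frac{\gamma}{12}(\gamma^2+4)^{3/2}>0, \tag{6}$$
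so the ground states rotate at speed $v_+$. As in [1], all these ground states lie on the cusp $\det W=0$.

**Thermodynamics of the coupled Time Crystal:** The order parameter is the mean velocity.

**Result 1.** *Consider (2) with $d\ge2$ and $0<\kappa\le\min|g|/(2d)$. There are $c_1,c_2,C>0$, depending only on $d,f,g$, such that for every $n$*
$$\langle\bar v^2\rangle\ge \frac{w_*}2\quad\text{if }T\le c_1\kappa,\qquad\qquad \langle\bar v^2\rangle\le\frac{C(1+\sqrt T)}{N}\quad\text{if }T\ge c_2\kappa .$$

So a spontaneous macroscopic velocity appears at a temperature of order $\kappa$, and the symmetry $v\to-v$ is broken.

The difficulty is that $\det W$ couples all sites. We deal with it by using the variables $s_x=\operatorname{sgn}v_x$ and $w_x=v_x^2$. The matrix $W$ does not depend on $s$, and it is affine in $w$. Given $a$ and $w$, the signs therefore form a ferromagnetic Ising model with couplings
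$$K_{xy}=\beta\kappa\sqrt{w_xw_y}\ge\beta\kappa w_* . \tag{7}$$
Appendix A controls the signs. Appendix B controls $w$ and completes the proof.

**Time Crystal behaviour in the thermal state:** The equations of motion of (5) are
$$\dot\phi=v,\qquad W\dot v=F,\qquad F_x=J\sum_{y\sim x}\sin(\phi_y-\phi_x). \tag{8}$$
They conserve $H$ and the total momentum $P=\sum_x\ell'(v_x)$.

An orbit can reach $\det W=0$ in finite time, and (8) must then be supplemented. For one particle, Shapere and Wilczek let the velocity jump at fixed position and energy [1]. For an isolated lattice we also require conservation of $P$, which excludes their reversal $v\to-v$.

We call an evolution, deterministic or random, *admissible* if:

1. it solves (8), apart from isolated collisions at $\det W=0$;
2. collisions leave $\phi$, $H$ and $P$ unchanged;
3. it is stationary with law $\mu$.

**Result 2.** *Models (S) and (C) have admissible evolutions, defined for all times. In (C) the collisions can be taken to consist of exchanges of velocity between neighbours, with a mean rate per bond that is bounded independently of $n$.*

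The construction is in Appendix C. Our main result does not depend on which admissible evolution is chosen. Define
$$M=\frac1N\sum_xe^{i\phi_x},\qquad X=\operatorname{Re}M,\qquad m_n^2=\langle|M|^2\rangle .$$
Put $\hat q^2=2\sum_i(1-\cos q_i)$, and let $\mathcal G_d$ be the average of $1/\hat q^{2}$ over $[-\pi,\pi]^d$.

**Result 3.** *Let $d\ge3$. In (S) assume $T\le c\kappa$, where $c=c(d)>0$ is small. In (C) allow any $T>0$. Every admissible evolution satisfies*
$$\Big|\langle X(t)X(0)\rangle-\tfrac12m_n^2\cos\Omega_nt\Big|\le C'|t|\,n^{1-d/2}, \tag{9}$$
*with $C'$ independent of $n$, $t$ and the evolution. Moreover $\liminf_n m_n^2\ge1-2T\mathcal G_d/J$. In (S),*
$$\Omega_n=\langle|\bar v|\rangle=1+O\big(\sqrt T+e^{-\kappa/T}\big)\quad\text{uniformly in }n. \tag{10}$$
*In (C), $\Omega_n$ is independent of $n$ and equals*
$$\Omega=\frac Tz\Big(e^{-\beta\varepsilon(v_+)}-e^{-\beta\varepsilon(v_-)}\Big)>0,\qquad z=\int_{\ell''>0}\ell''e^{-\beta\varepsilon}dv . \tag{11}$$

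Hence, for $T<J/(2\mathcal G_d)$ in these ranges, every infinite-volume limit point of the correlation is $\frac12m^2\cos\Omega t$ with $m,\Omega>0$.

To derive this, we first need a conserved quantity $\omega=\pm\Omega_n$ such that
$$\|\bar v-\omega\|^2\le C'\,\frac{\ln N}N . \tag{12}$$
In (C) the velocities are independent, with density $\ell''e^{-\beta\varepsilon}/z$ outside $[v_-,v_+]$. Since $v\ell''=\varepsilon'$, their mean is (11), which is positive by (6). So $\omega=\Omega$ works. In (S) we take $\omega=-\Omega_n\operatorname{sgn}P$. The estimates (10) and (12) for this case are proved in Appendix B.

Under $\mu$ the angles are independent of the velocities and follow the XY model. Let $\hat v_q=N^{-1}\sum_xv_xe^{-iq\cdot x}$, and define $\hat S_q$ in the same way from $e^{i\phi_x}$. The infrared bound [13] states that
$$\langle|\hat S_q|^2\rangle\le\frac{2T}{JN\hat q^2}\qquad(q\ne0).$$
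Since $\sum_q|\hat S_q|^2=1$, it gives the lower bound on $m_n$.

Between collisions,
$$\dot M=i\bar vM+iR,\qquad R=\sum_{q\ne0}\hat v_q\hat S_{-q}.$$
By independence and translation invariance the terms of $R$ are orthogonal. Using $\hat q^2\ge16/n^2$ and Parseval's identity,
$$\|R\|^2=\sum_{q\neq0}\langle|\hat v_q|^2\rangle\langle|\hat S_{-q}|^2\rangle\le\frac{T\langle v_0^2\rangle}{8J}\,n^{2-d}.$$
Here $\langle v_0^2\rangle$ is bounded in $n$, trivially in (C) and by (B2) in (S).

Both $M$ and $\omega$ are continuous through collisions. We integrate the derivative of $e^{-i\omega t}M$ and use stationarity and $|M|\le1$:
$$\|M(t)-e^{i\omega t}M(0)\|\le|t|\big(\|\bar v-\omega\|+\|R\|\big)\le C'|t|\,n^{1-d/2}. \tag{13}$$
Averaging over a common rotation of all angles gives $\langle\operatorname{Re}(e^{i\omega t}M)\operatorname{Re}M\rangle=\frac12m_n^2\cos\Omega_nt$. This proves (9).

Equation (13) says more than (9): a typical sample rotates rigidly, from a spontaneously chosen initial phase. In (S) the sense of rotation is also spontaneous. In (C), $X$ oscillates exactly when the XY model is ordered. In both models the amplitude vanishes at high temperature, and for $d\le2$ by the Mermin–Wagner theorem.

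Formula (11) shows how the no-go arguments are avoided. For a smooth single-valued Hamiltonian, $\langle\partial H/\partial p\rangle$ is the integral of a total derivative and vanishes. Here that integral has end terms at the cusps. They are not caused by removing the ghost branch. With weight $|\ell''|$ on all velocities, the numerator of (11) doubles.

The rotation also differs from the phase rotation of a condensate at nonzero chemical potential [2]. The weight (3) contains only the energy of the Lagrangian that governs the motion. In (C) the derivation uses no conservation law, so it remains valid if a heat bath resamples velocities from their equilibrium law at Poisson times.

The collision rules that we construct are random, and the one for (S) is not local. We do not know whether (S) admits a local rule. We make no claim about quantized models.

**An interacting multiverse?** Result 1 applies to the functions (1). In the interpretation proposed in [12], each site is a universe. At high temperature expanding and contracting universes balance. At low temperature a majority spontaneously expands, or contracts, together. For general $f,g,h$ this statement concerns the ensemble only.

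The rotor model is related to the flat case. With $k=0$, $\phi=a^3/3$ and $d\eta=a^3dt$, the action of (1) becomes $\int(\tilde p\,\phi_\eta^4-\phi_\eta^2-\Lambda/3)\,d\eta$. Up to units and a constant, this is the on-site term of (S). However, the couplings and the periodicity of $\phi$ are assumptions that we have not derived from gravity. As in [12], the Hamiltonian constraint is not imposed.

## Appendix A

Consider the Ising model on the torus, $d\ge2$, with weight $\exp\sum_bK_bs_b$, where $s_b=s_xs_y$ for $b=\langle xy\rangle$. Suppose $K=\min_bK_b$ exceeds a large constant depending on $d$. We prove that, for all real $u_b,r_x$ and with $C=C(d)$,
$$\langle1-|\bar s|\rangle\le Ce^{-2K}, \tag{A1}$$
$$\operatorname{Var}\Big(\sum_bu_bs_b\Big)\le C\sum_bu_b^2e^{-2K_b}, \tag{A2}$$
$$\operatorname{Var}\Big|\frac1N\sum_xr_xs_x\Big|\le \frac CN\max_xr_x^2 . \tag{A3}$$
The method combines the Peierls bound with the two-copy exchange of van den Berg [14].

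*Blocks.* Let $\partial s$ be the set of bonds with $s_b=-1$. It is a cut, meaning the edge boundary of a set of sites. In the Edwards–Sokal coupling [15] all its bonds are closed. Given the other bonds, $b$ is closed with probability at most $2e^{-2K_b}$. Hence, for independent copies $s,s'$ and any bond set $E$,
$$\Pr(E\subset\partial s\cup\partial s')\le\prod_{b\in E}4e^{-2K_b}.$$

Call two bonds adjacent if they lie on a common plaquette, and split $\partial s\cup\partial s'$ into components. Each component with fewer than $n$ bonds is a *block*. All remaining components together form one more block. Let $\Gamma(b)$ be the block containing $b$, or the empty set if there is none.

If the component of $b$ has $l$ bonds, then $|\Gamma(b)|\le dl^d$, because the torus has $dn^d$ bonds. At most $C^l$ connected sets of $l$ bonds contain $b$. Summing over $l$ gives
$$\mathbb E|\Gamma(b)|^3\le Ce^{-2K_b}. \tag{A4}$$

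For each block $\Gamma$, the set $\Gamma\cap\partial s$ is a cut. Indeed, for a small component it meets every plaquette in an even number of bonds. In each direction it also misses one of the $n^{d-1}$ straight closed loops. Plaquettes and these loops generate all cycles modulo 2, so it meets every cycle evenly. The claim for the merged block follows because cuts are closed under symmetric difference.

A cut contained in $\Gamma$ is the boundary of a set $B$ with $|B|\le N/2$. The isoperimetric inequality $|\partial B|\ge|B|^{1-1/d}$ [16] gives $|B|\le|\Gamma|^2$. Thus $s$ is constant outside a set of at most $\sum_\Gamma|\Gamma|^2=\sum_b|\Gamma(b)|$ sites. With (A4) this proves (A1).

*Exchanges.* Exchange the parts of $\partial s$ and $\partial s'$ inside one block. The result is a pair of cuts with the same union and the same total weight. Conditionally on an orbit of these exchanges, the pair is therefore generated by independent fair bits, one for each block.

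Let $O$ be an even function of $s$ that changes by at most $c_\Gamma$ under the exchange in $\Gamma$. Its conditional variance is at most $\frac14\sum c_\Gamma^2$, by the Efron–Stein inequality. Also $O(s)$ and $O(s')$ have the same conditional law. Therefore
$$\operatorname{Var}O=\tfrac12\mathbb E\big(O(s)-O(s')\big)^2\le\tfrac12\mathbb E\sum_\Gamma c_\Gamma^2 .$$
For (A2) take $c_\Gamma=2\sum_{b\in\Gamma}|u_b|$, so that $\sum c_\Gamma^2\le4\sum_bu_b^2|\Gamma(b)|$. For (A3) take $c_\Gamma=2|\Gamma|^2\max|r_x|/N$ and use $\sum_\Gamma|\Gamma|^4=\sum_b|\Gamma(b)|^3$. Both bounds follow from (A4).

## Appendix B

We condition on the coordinates. Constants depend only on $d,f,g$, and $\partial_x$ means $\partial/\partial w_x$. Up to a constant,
$$H=\sum_x\big[3f_xw_x^2+(g_x+d\kappa)w_x\big]-\kappa\sum_{\langle xy\rangle}s_xs_y\sqrt{w_xw_y}.$$
The density of $(s,w)$ is proportional to $\det W\,e^{-V}$, where $V=\beta H+\frac12\sum\ln w_x$, on the convex set $\{w:W>0\}$. It vanishes on the boundary. Integration by parts gives, for any affine vector field $\xi$,
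$$\langle\xi V\rangle=\langle\operatorname{div}\xi+\xi\ln\det W\rangle . \tag{B1}$$
With $G=W^{-1}$ we have $\partial_x\ln\det W=12f_xG_{xx}$.

*Moments.* Put $\theta=1+\sqrt T$. We claim that for every set $S$ of sites,
$$\Big\langle\exp\sum_{x\in S}w_x/\theta\Big\rangle\le e^{C|S|}. \tag{B2}$$
Replace $V$ by $V-\sum\lambda_xw_x$ with $0\le\lambda_x\le1/\theta$. Identity (B1) holds in this tilted measure too. Let $x$ maximize $\|w_x\|$ in it, and call the maximum $Q$.

We have $(WG)_{xx}=1$, and $2G_{xy}\le G_{xx}+G_{yy}$ since $G>0$. Hence
$$(W_{xx}-d\kappa)G_{xx}-\frac\kappa2\sum_{y\sim x}G_{yy}\le1 .$$
The field
$$\xi=\frac{W_{xx}-d\kappa}{12f_x}\,\partial_x-\frac\kappa2\sum_{y\sim x}\frac{1}{12f_y}\,\partial_y$$
thus has $\xi\ln\det W\le1$ and $\operatorname{div}\xi=1$. So $\langle T\xi V\rangle\le2T$.

The coefficient of $\partial_x$ is $w_x+O(1)$, and the other coefficients are $O(1)$. Also $T\partial_yV=6f_yw_y+T/(2w_y)+R_y$, where
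$$R_y=g_y+d\kappa-T\lambda_y-\frac\kappa2\sum_{y'\sim y}s_ys_{y'}\sqrt{w_{y'}/w_y}.$$
By (4), $\|R_y\|\le C(\theta+\sqrt Q)$. The Cauchy–Schwarz inequality now gives
$$6f_xQ^2\le C\big[T+Q+(1+Q)(\theta+\sqrt Q)\big].$$
Hence $Q\le C\theta$ for every allowed tilt. Integrating $\sum_{x\in S}\langle w_x\rangle$ along a common tilt on $S$, from $0$ to $1/\theta$, proves (B2). In particular,
$$\Big\langle\prod_{x\in S}w_x\Big\rangle\le(C\theta)^{|S|},\qquad\big\langle\max_xw_x\big\rangle\le C\theta\ln N . \tag{B3}$$

*Proof of Result 1.* Write $\langle\cdot\rangle_w$ for the Ising average with couplings (7). Fisher's inequality [17] bounds $\langle s_xs_y\rangle_w$ by the sum of $\prod_b\tanh K_b$ over self-avoiding paths from $x$ to $y$. For a path of $l$ steps, $\sqrt{w_xw_y}\prod_bK_b$ equals $(\beta\kappa)^l$ times the product of $w$ over its $l+1$ sites. By (B3),
$$\sum_y\langle v_xv_y\rangle\le\sum_{l\ge0}(2d\beta\kappa)^l(C\theta)^{l+1}.$$
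This is at most $2C\theta$ when $T/\kappa$ is large, which gives the high-temperature bound.

At low temperature we use Griffiths' inequality $\langle s_xs_y\rangle_w\ge0$. It gives $\langle\bar v^2\rangle_w\ge w_*\langle\bar s^2\rangle_w$. By (7) and (A1), this is at least $w_*/2$ when $T/\kappa$ is small. Both bounds are uniform in the coordinates, so we may average over them.

*Concentration in (S).* Let $T\le c\kappa$. Then $w_x>\frac12$ and $K_b\ge\beta\kappa/2$, so Appendix A applies for every $w$. Summing over signs gives $w$ a density proportional to $e^{-\Phi}$, with
$$\Phi=-\ln\det W+\sum_x\Big[\frac\beta4(w_x-1)^2+\beta d\kappa w_x+\frac12\ln w_x\Big]-\ln Z_I .$$
Here $Z_I=\sum_s\exp\sum_bK_bs_b$. The first term is convex because $W$ is affine in $w$.

For a unit vector $u$, put $\Psi=\sum_bs_b\,\partial_uK_b$. Since $|\partial_uK_{xy}|\le K_{xy}(|u_x|+|u_y|)$ and $K_b^2e^{-2K_b}\le1$, inequality (A2) gives $\operatorname{Var}_w\Psi\le C$. Each $K_b$ is concave in $w$, and $\langle s_b\rangle_w\ge0$. Hence
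$$\partial_u^2\ln Z_I=\sum_b\langle s_b\rangle_w\,\partial_u^2K_b+\operatorname{Var}_w\Psi\le C .$$
For small $c$ it follows that $\partial_u^2\Phi\ge\beta/2-2-C\ge\beta/4$. The Brascamp–Lieb inequality on a convex domain [18] then gives
$$\operatorname{Var}O(w)\le4T\langle|\nabla O|^2\rangle . \tag{B4}$$

Take $O(w)=\langle|\bar v|\rangle_w$. Its derivative is
$$\partial_uO=\langle\partial_u|\bar v|\rangle_w+\operatorname{Cov}_w(|\bar v|,\Psi).$$
The first term is at most $N^{-1/2}$ in modulus. By (A3), $\operatorname{Var}_w|\bar v|\le C\max w_x/N$. Therefore $|\nabla O|^2\le C\max w_x/N$. Adding the mean conditional variance to (B4), and using (B3),
$$\operatorname{Var}|\bar v|\le C\,\frac{\ln N}{N}. \tag{B5}$$

*The frequency.* Let $D^2=N^{-1}\sum(w_x-1)^2$, and apply (B1) to $\xi=\sum(w_x-1)\partial_x$. Here $\operatorname{div}\xi=N$ and $\xi\ln\det W=N+\kappa\operatorname{tr}(G\Delta)\le N$. Also $\xi(\frac12\sum\ln w_x)\ge-N/2$. Hence $\langle\xi H\rangle\le\frac52NT$, where
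$$\xi H=\frac N2D^2+\frac\kappa2\sum_{\langle xy\rangle}(v_x-v_y)^2\Big(1+\frac1{v_xv_y}\Big).$$
A bond term is negative only if $-1<v_xv_y<0$. Since $w>\frac12$, it is then at least $-4\kappa$. Opposite signs on a bond have probability at most $2e^{-\beta\kappa}$, by the bound at the start of Appendix A. As $\kappa e^{-\beta\kappa}\le T$, we obtain $\langle D^2\rangle\le CT$. Since $|\bar v-\bar s|\le D$, inequality (A1) gives (10).

*The sense of rotation.* Decrease $c$ so that $\langle D\rangle\le\frac14$ and $\Omega_n\ge\frac34$. By (B4), $\operatorname{Var}D\le4T/N$. With (B5) and Chebyshev's inequality, the event $\{D\le\frac12,\ |\bar v|\ge\frac12\}$ fails with probability at most $C\ln N/N$. Now
$$\frac PN=-\frac23\bar v+\frac13\,\overline{v(w-1)},\qquad\big|\overline{v(w-1)}\big|\le D\sqrt{1+D}.$$
On that event the first term dominates, so $\operatorname{sgn}\bar v=-\operatorname{sgn}P$ and $|\bar v-\omega|=\big||\bar v|-\Omega_n\big|$. Off that event, $|\bar v-\omega|$ exceeds this value by at most $2\Omega_n$. This proves (12).

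## Appendix C

A degeneracy surface acts as a source and a sink of Liouville volume [19]. We construct the evolution by matching the sinks to the sources. The balance argument is modelled on the lifting rules of event-chain Monte Carlo [20].

*Flights.* In the time $\tau$ defined by $dt=\det W\,d\tau$, equation (8) becomes the analytic vector field
$$Y=\big(v\det W,\ \operatorname{adj}(W)F\big).$$
By Liouville's theorem in local canonical coordinates, $Y$ preserves $d\phi\,dv$. It also conserves $H$, whose level sets are compact, so its flow is complete.

Boundary points of $\{W>0\}$ with $\dim\ker W\ge2$ are rest points of $Y$ and are never reached. At the other boundary points the lowest eigenvalue is simple, with unit eigenvector $\psi$. Its gradient has components $\ell'''(v_x)\psi_x^2$. This gradient is nonzero, because $\ell'''(v_x)\ne0$ wherever $W\ge0$. These points therefore form a smooth hypersurface $\Sigma$.

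With $\nu$ the inward unit normal, the flux density through $\Sigma$ is
$$j(\phi,v)=F(\phi)\cdot b(v),\qquad b=\operatorname{adj}(W)\,\nu .$$
Let $j_\pm$ be its positive and negative parts, and let $\Sigma_\pm=\{\pm j>0\}$.

The flow map from $\Sigma\times\mathbb R$ to phase space has Jacobian $|j|$. By Sard's theorem, the orbits meeting $\{j=0\}$ have zero volume. They therefore carry zero flux, and we discard them. The volume at bounded energy is finite. So almost every orbit that enters through $\Sigma_+$ leaves through $\Sigma_-$, and the same holds backward in time. These flights define an almost everywhere bijection $\Sigma_+\to\Sigma_-$ that preserves $|j|\,dS$.

Suppose a collision rule carries $j_-dS$ to $j_+dS$ and preserves $\phi$, $H$ and $P$. A flight followed by a collision is then a Markov chain with invariant measure $e^{-\beta H}j_+dS$. This measure is finite, since the area of an algebraic hypersurface grows polynomially. The flight times are positive, so by Poincaré recurrence their sum diverges. Thus collisions do not accumulate.

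The suspension of this chain by the flight times is stationary for $e^{-\beta H}j_+\,dS\,dt$. This measure equals $e^{-\beta H}\det W\,d\phi\,dv$ on the union of the flights. Up to a null set, the rest of phase space consists of orbits that never meet $\Sigma$. On them recurrence gives $\int\det W\,d\tau=\infty$ in both time directions, so (8) itself defines a measure-preserving flow. The two parts together form an admissible evolution. It remains to give the rules.

*Rule for (S).* Let $v^y$ be the velocity field translated by the lattice vector $y$. At fixed $\phi$, this translation preserves $H$, $P$ and $dS$, and it translates $b$. Since $\sum_xF_x=0$,
$$\sum_yj(\phi,v^y)=\Big(\sum_xF_x\Big)\Big(\sum_xb_x\Big)=0 .$$
So $\sum_yj_+(\phi,v^y)$ and $\sum_yj_-(\phi,v^y)$ have a common value $\sigma$, which is positive on $\Sigma_-$.

At a collision, replace $v$ by $v^y$ with probability $j_+(\phi,v^y)/\sigma$. A point $v$ then receives the flux $j_+(\phi,v)\sum_yj_-(\phi,v^y)/\sigma=j_+(\phi,v)$, as required.

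*Rule for (C).* The boundary consists of the faces $v_x=v_\pm$. The signed flux on such a face is
$$\pm F_x\,d\phi\prod_{y\ne x}\ell''(v_y)\,dv_y .$$
Exchanging $v_x$ and $v_y$ maps the face at $x$ to the face at $y$. It preserves $H$, $P$ and the product measure. Fix the sign and $\phi$, and define for neighbouring sites
$$I_{xy}=\big[\pm J\sin(\phi_x-\phi_y)\big]_+,\qquad\rho_x=\max\Big(\sum_yI_{xy},\ \sum_yI_{yx}\Big).$$
Then $\pm F_x=\sum_y(I_{yx}-I_{xy})$.

The site $x$ that holds the cusp velocity exchanges velocities with its neighbour $y$ with probability $\Pi_{xy}=I_{xy}/\rho_x$. The step is then repeated from $y$. With the remaining probability $(\pm F_x)_+/\rho_x$, the collision ends.

Collisions begin with weights $\alpha_x=(\pm F_x)_-=\rho_x-\sum_yI_{yx}$. Thus $\rho=\alpha+\rho\Pi$, and the total weight of visits satisfies $\sum_{l\ge0}\alpha\Pi^l\le\rho$. The sequence of exchanges therefore ends almost surely, and the weight ending at $x$ is at most $(\pm F_x)_+$. These upper bounds sum to $\sum_x\alpha_x$, because $\sum_xF_x=0$. Each is therefore an equality, which is the required flux balance.

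Finally, the weight of exchanges across a bond is at most $I_{xy}+I_{yx}\le J$. The mean rate per bond is hence at most $J\big(e^{-\beta\varepsilon(v_+)}+e^{-\beta\varepsilon(v_-)}\big)/z$. This proves Result 2.
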